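# Uniform exactness for $\mathrm{FS}^{\mathrm{op}}$-modules, and VI-modules in equal characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tosteson proved that sufficiently long iterates of his partition-lattice complexes are exact on a finitely generated $\mathrm{FS}^{\mathrm{op}}$-module over a field. We prove this over any commutative ring, without finite generation, and with an explicit number of iterates depending only on the degrees of generators and relations. The same argument bounds regularity and shows that characters of finitely generated modules are cycle bounded, answering a question of Tosteson. We also prove his conjectured analogue for VI-modules in every characteristic. As a consequence, $k[\operatorname{Hom}(\mathbb F_q^d,-)]$ has Krull dimension $d$ in equal characteristic, as the strong Artinian conjecture predicts.

## 1. Introduction

Let $k$ be a commutative ring. An $\mathrm{FS}^{\mathrm{op}}$-module is a contravariant functor from finite sets and surjections to $k$-modules. Put $P_n=k[\operatorname{Surj}(-,[n])]$. A module is

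- *generated in degree $\le d$* if it is a quotient of a possibly infinite sum of $P_n$'s with $n\le d$;
- *presented in degree $\le r$* if it is the cokernel of a map between two such sums with $n\le r$;
- *$d$-small* if it is a subquotient of a module generated in degree $\le d$.

We use the same terms for VI-modules, which are covariant functors on finite-dimensional $\mathbb F_q$-vector spaces and injections.

In both settings Tosteson [T] defines complexes of modules $K_\ell(M)$, recalled in §2. For $\boldsymbol\ell=(\ell_1,\dots,\ell_t)$ write
$$K_{\boldsymbol\ell}=K_{\ell_1}\circ\cdots\circ K_{\ell_t},\qquad N_j(\boldsymbol\ell)=\#\{i:\ell_i>j\}.$$

### Previous results

To my knowledge, the following are the best previous results.

1. **Exactness.** The main theorem of [T, §1.2] concerns a finitely generated $d$-small $\mathrm{FS}^{\mathrm{op}}$-module $M$ over a field. It gives an $s=s(M)$ such that $K_{\boldsymbol\ell}(M)$ is exact when $t\ge s$, all $\ell_i\ge d$, and $\ell_t>d$. This categorifies the rationality theorem of Sam and Snowden [SS]. The proof uses Gröbner theory and gives no explicit bound on $s$. Tosteson also asks for bounds under kernels and cokernels [T, §12.1]. Uniform homological bounds are known for FI-modules [CE].

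2. **Characters.** Tosteson writes the character as a possibly infinite sum of explicit class functions. He asks whether the sum is always finite, a property he calls *cycle boundedness* [T, §12.3].

3. **VI-modules.** Using Nagpal's shift theorem [N], Tosteson proves eventual exactness when $q$ is invertible in $k$. He conjectures that over every field, some power of $K_{d+1}$ is eventually exact on a finitely generated $d$-small module [T, §3.6].

4. **Generic representations.** The functor $\mathbf P_d=k[\operatorname{Hom}(\mathbb F_q^d,-)]$ on all linear maps is noetherian over a field [PS, SS]. The strong Artinian conjecture predicts its Krull dimension [K, Conjecture 6.8], and is listed as open in [G, §1.2]. Over $\mathbb F_2$, the cases $d=2$ and $d=3$ were treated by Powell [Po] and Djament [D2].

### New results

**Theorem A.** *Let $k$ be any commutative ring. Let $M$ be a $d$-small $\mathrm{FS}^{\mathrm{op}}$-module presented in degree $\le r$, where $r\ge\max(d+1,3)$. Put $s_d=1$ and $s_j=r^{2^{d-j}}$ for $0\le j<d$.*

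1. *$K_{\boldsymbol\ell}(M)$ is exact whenever $N_j(\boldsymbol\ell)\ge s_j$ for all $0\le j\le d$. In particular, Tosteson's conclusion holds with $s=r^{2^d}$.*
2. *The regularity of $M$ (§3) is at most $r^{2^d}$. Hence $M$ has a resolution by sums of $P_n$'s whose $i$-th term is generated in degree $\le r^{2^d}+i$.*

Every module in Tosteson's theorem is finitely presented by [SS], so Theorem A contains that theorem. Some dependence on $r$ is necessary: Example 4.4 requires $s>d(r-d)$. I do not know the optimal bound.

Let $\Lambda=\mathbb Q[p_1,p_2,\dots]$ be the uncompleted ring of symmetric functions, with $\deg p_c=c$. Put $y_c=\sum_{h\ge1}p_{ch}/h$. For an integer partition $A=1^{a_1}2^{a_2}\cdots$, put $E_A=\exp(\sum_c a_cy_c)$. Write $\operatorname{ch}M$ for the sum of the Frobenius characters of the $M([n])$.

**Theorem B.** *In Theorem A, suppose that $k=\mathbb Q$ and $M$ is finitely generated. Then*
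$$\operatorname{ch}M=\sum_{|A|\le d}f_AE_A,\qquad f_A\in\Lambda,\quad \deg f_A<s_{|A|}.$$
*In particular $\operatorname{ch}M$ is cycle bounded. The $\mathbb Q$-span of the characters of all finitely generated $\mathrm{FS}^{\mathrm{op}}$-modules is exactly $\Lambda[e^{y_1},e^{y_2},\dots]$.*

By the dictionary in [T, §9.3], the trace of an $n$-cycle on $M([n])$ is therefore eventually periodic in $n$. So the coefficient $c_5$ left undecided in [T, §1.3] is always zero.

**Theorem C.** *Let $k$ be any commutative noetherian ring and $M$ a finitely generated $d$-small VI-module. There is an $s$ with the following property. If at least $s$ of the $\ell_i$ are $\ge d$ and at least one is $>d$, then $K_{\boldsymbol\ell}(M)(V)$ is exact for $\dim V\gg0$. If $k$ is a field, then for $n\gg0$*
$$\dim_kM(\mathbb F_q^n)=c\,q^{dn}+\sum_{j<d}f_j(n)\,q^{jn}$$
*for a constant $c$ and polynomials $f_j$.*

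This proves Tosteson's conjecture.

**Theorem D.** *If $k$ is a field with $\operatorname{char}k=\operatorname{char}\mathbb F_q$, then $\mathbf P_d$ has Krull dimension exactly $d$.*

### Method and inputs

We compare a module with one graded by set partitions or by subspaces, and show that the error is killed by ideals of smaller diagonals. Gradings by subspaces go back to Powell's work and to Djament's Grassmannian functor categories [Po, D1]. Our ideals are ideals of twisted commutative algebras in the sense of Sam and Snowden. Lemma 2.1 adapts an argument of Conca and Herzog [CH].

The external results used are the facts on bar complexes in §2.1, Pirashvili's equivalence in §3, and local noetherianity of $\mathrm{FS}^{\mathrm{op}}$-modules and VI-modules over noetherian rings [SS, PS]. Tosteson's exactness theorem is not used.

## 2. Preliminaries

### 2.1. Bar complexes

Let $P$ be a finite poset with top element $\hat1$, and let $\mathcal X$ be a functor from $P$ to $k$-modules. The bar complex $B_P(\mathcal X)$ has $i$-th term $\bigoplus_{\hat1>x_1>\dots>x_i}\mathcal X(x_i)$, with $\mathcal X(\hat 1)$ in degree $0$. It is an exact functor of $\mathcal X$.

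Call $\mathcal X$ *conical* if, for some $x\ne\hat1$, it vanishes outside $P_{\ge x}$ and is constant on $P_{\ge x}$. We use the following facts from [T, §2].

- **(B1)** If $\mathcal X$ vanishes outside $P_{\ge x}$, then $B_P(\mathcal X)=B_{P_{\ge x}}(\mathcal X)$. If $\mathcal X$ is conical, this complex is exact.
- **(B2)** $B_{P\times P'}$ is naturally quasi-isomorphic to $B_PB_{P'}$. So it is exact on a functor that is conical in one variable for every value of the others.
- **(B3)** If $P$ is a product of partition lattices or subspace lattices, then $B_P(\mathcal X)$ is naturally quasi-isomorphic to a complex $K_P(\mathcal X)$. Its $i$-th term is the sum of $\mathcal X(x)^{\oplus|\mu(x,\hat1)|}$ over the $x$ of corank $i$.

Let $\Pi(S)$ be the lattice of partitions of a set $S$, with the discrete partition at the top. For a map $f$ defined on $S$, write $\ker f\in\Pi(S)$ for its partition into fibres.

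For an $\mathrm{FS}^{\mathrm{op}}$-module, $K_\ell(M)(x)$ is $K_{\Pi([\ell])}$ applied to $\rho\mapsto M(x\sqcup[\ell]/\rho)$. For a VI-module, $K_\ell(M)(V)$ is obtained in the same way from $Y\mapsto M(V\oplus Y)$ on the lattice of subspaces of $\mathbb F_q^\ell$. Thus $K_{\boldsymbol\ell}(M)$ is naturally quasi-isomorphic to the bar complex over the product of the $t$ lattices.

### 2.2. Diagonal ideals

For a finite set $E$, let $\mathcal A(E)=\bigoplus_n(kE)^{\otimes n}$. An *ideal* of $\mathcal A(E)$ will mean a graded two-sided ideal stable under permutations of tensor factors. The product $IJ$ is the ideal generated by the $a\otimes b$ with $a\in I$ and $b\in J$. This product is associative, commutative and distributive, and $IJ\subset I\cap J$. The empty product is $\mathcal A(E)$.

For $\pi\in\Pi(E)$, let $I_\pi$ be generated by the differences $[u]-[v]$ with $u\sim_\pi v$. Then $I_\pi+I_\rho$ is the ideal of the equivalence relation generated by $\pi$ and $\rho$. Telescoping gives
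$$[u_1]\otimes\dots\otimes[u_n]-[v_1]\otimes\dots\otimes[v_n]\in I_\pi\quad\text{if all }u_i\sim_\pi v_i.\tag{2.1}$$
For any ideals $I,J_j$ and any $e\ge1$, expanding the product gives
$$\prod_j(I+J_j)^{2e-1}\subset I^e+\prod_jJ_j^e.\tag{2.2}$$

**Lemma 2.1.** *For $\pi_1,\dots,\pi_n\in\Pi(E)$, not necessarily distinct, $\bigcap_iI_{\pi_i}^n\subset I_{\pi_1}\cdots I_{\pi_n}$.*

*Proof.* Let $F$ be a finite free $k$-module. Let $L_1,\dots,L_n$ be submodules such that each $L_A=\sum_{i\in A}L_i$ is a direct summand. Let $\mathfrak a_A\subset\operatorname{Sym}F$ be the ideal generated by $L_A$. We claim that
$$\bigcap_{\emptyset\ne A\subset[n]}\mathfrak a_A^{|A|}=\mathfrak a_1\cdots\mathfrak a_n.\tag{2.3}$$
The lemma follows in tensor degree $m$ by taking $F=(kE)^{\oplus m}$ and $L_i=\ker(kE\to k[E/\pi_i])^{\oplus m}$, and passing to multidegree $(1,\dots,1)$.

Over a field, (2.3) is [CH, Lemma 3.2]. We check that their argument works over $k$. The inclusion $\supset$ is clear. The flat extensions $k\to k[z]_{\mathfrak p[z]}$, for primes $\mathfrak p$, jointly detect zero modules. So we may assume that $k$ is local with infinite residue field.

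We induct on $n+\operatorname{rank}F$, the cases $n\le1$ and $F=0$ being trivial. If $L_{[n]}\ne F$, the claim follows by flat base change from $\operatorname{Sym}L_{[n]}$. Otherwise choose $x\in F$ whose reduction avoids the reduction of every $L_A\ne F$, including $L_\emptyset=0$. For those $A$, the submodule $L_A\oplus kx$ is a summand. Hence the induction hypothesis applies in $F/kx$.

Let $f$ be a homogeneous element of the left side, so $\deg f\ge n$. By induction $f=h+xf_1$, with $h\in\mathfrak a_1\cdots\mathfrak a_n$ and $f_1$ homogeneous of degree $\ge n-1$.

For every nonempty $A\subsetneq[n]$ we have $f_1\in\mathfrak a_A^{|A|}$. If $L_A=F$, this holds by degree. Otherwise it holds because $x$ is a nonzerodivisor modulo $\mathfrak a_A^{|A|}$. By induction, $f_1\in\prod_{j\ne i}\mathfrak a_j$ for every $i$. Since $x\in\sum_iL_i$, we get $xf_1\in\mathfrak a_1\cdots\mathfrak a_n$. ∎

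## 3. Standard modules

### 3.1. Regularity

For an $\mathrm{FS}^{\mathrm{op}}$-module $M$, put
$$H_i(M)_n=H_iB_{\Pi([n])}\big(\rho\mapsto M([n]/\rho)\big),\qquad \operatorname{reg}M=\sup\{n-i:H_i(M)_n\ne0\}.$$
The module $H_0(M)_n$ is $M([n])$ modulo the elements coming from smaller sets.

For $M=P_m$, the functor above is a sum over surjections $g:[n]\to[m]$ of constant functors supported on $\Pi([n])_{\ge\ker g}$. These are conical unless $g$ is bijective, so $\operatorname{reg}P_m\le m$.

An exact sequence $0\to M'\to M\to M''\to0$ gives
$$\operatorname{reg}M'\le\max(\operatorname{reg}M,\operatorname{reg}M''+1),\qquad \operatorname{reg}M''\le\max(\operatorname{reg}M,\operatorname{reg}M').\tag{3.1}$$
Consequently, if $\operatorname{reg}M\le a$, then $M$ has a resolution by sums of $P_n$'s with $i$-th term generated in degree $\le a+i$. In particular $M$ is presented in degree $\le a+1$.

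### 3.2. Pointed sets

Let $\Gamma$ be the category of finite pointed sets. For $S\in\Gamma$ put $S^\circ=S\setminus\{*\}$, and call $|S^\circ|$ the degree of $S$. For an unpointed set $L$ put $L_+=L\sqcup\{*\}$. A *$\Gamma$-module* is a contravariant functor from $\Gamma$ to $k$-modules. Put $Q_U=k[\Gamma(-,U)]$.

For $u\in L$, let $\epsilon_u:L_+\to L_+$ send $u$ to $*$ and fix the other points. These are commuting idempotents. The cross effect of a $\Gamma$-module $F$ is the $\mathrm{FS}^{\mathrm{op}}$-module
$$\operatorname{cr}F(L)=F(L_+)\Big/\sum_u\operatorname{im}\epsilon_u^*\ \cong\ \operatorname{im}\prod_u(1-\epsilon_u^*).$$
It satisfies $F(L_+)\cong\bigoplus_{L'\subset L}\operatorname{cr}F(L')$, equivariantly in $L$.

Pirashvili's theorem [Pi] says that $\operatorname{cr}$ is an equivalence from $\Gamma$-modules to $\mathrm{FS}^{\mathrm{op}}$-modules. Since $\operatorname{cr}Q_{[n]_+}=\bigoplus_{L\subset[n]}P_{|L|}$, it preserves degrees of generation and presentation. We write $\operatorname{reg}F$ for $\operatorname{reg}(\operatorname{cr}F)$.

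**Lemma 3.1.** *For a $\Gamma$-module $F$ and a finite set $L$, there is a natural quasi-isomorphism*
$$B_{\Pi(L_+)}\big(\rho\mapsto F(L_+/\rho)\big)\longrightarrow B_{\Pi(L)}\big(\rho\mapsto\operatorname{cr}F(L/\rho)\big).$$

*Proof.* Identify $\Pi(L)$ with the upper interval of $\Pi(L_+)$ in which $\{*\}$ is a block, and extend the second functor by zero. The quotient maps give a surjection from the first functor to the second. Let $C(F)$ be the bar complex of the kernel. Then $C$ is an exact functor preserving sums.

For $F=Q_U$, the kernel is a sum of constant functors on $\Pi(L_+)_{\ge\ker g}$. The sum runs over the maps $g:L_+\to U$ that send some point of $L$ to $*$. These functors are conical, so $C(Q_U)$ is exact.

In general, choose $0\to F'\to Q\to F\to0$ with $Q$ a sum of $Q_U$'s. Then $H_iC(F)\cong H_{i-1}C(F')$, so all homology vanishes by induction on $i$. ∎

By (B2), the lemma can be applied one variable at a time to functors of several pointed sets.

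### 3.3. Bounded and standard modules

We have $Q_U(S)=(kU)^{\otimes S^\circ}$, so an ideal of $\mathcal A(U)$ defines a subspace of each $Q_U(S)$. Products of ideals $I_\pi$ are $\Gamma$-submodules of $Q_U$. Indeed, pullback replaces a factor $[u]-[v]$ by $[u]^{\otimes c}-[v]^{\otimes c}$ for some $c\geq 0$, and (2.1) applies.

We say that an ideal *kills* $m\in F(U)$ if it lies in the kernel of the map $Q_U\to F$ given by $\phi\mapsto\phi^*m$. For $\phi:S\to U$, the induced map $\phi_*:Q_S\to Q_U$ satisfies
$$\phi_*\big(I_{\phi^{-1}\pi}^e\big)\subset I_\pi^e.\tag{3.2}$$

**Definition.** Let $d\ge0$ and $e\ge1$. Put $J_U^{d,e}=\bigcap_\pi I_\pi^e$, where $\pi$ runs over the partitions of $U$ with at most $d+1$ blocks.

A $\Gamma$-module $F$ is *$(d,e)$-bounded* if $J_U^{d,e}$ kills $F(U)$ for all $U$.

A $\Gamma$-module $T$ is *$(d,e)$-standard* if it has decompositions $T(S)=\bigoplus_{\pi\in\Pi(S)}T(S)_\pi$ such that:

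- $\phi^*T(S)_\pi\subset T(S')_{\phi^{-1}\pi}$ for every $\phi:S'\to S$;
- $T(S)_\pi=0$ if $\pi$ has more than $d+1$ blocks;
- $I_\pi^e$ kills $T(S)_\pi$.

We record some immediate consequences.

Boundedness passes to subquotients, and by (3.2) it can be checked on generators. If $|U|\le d+1$, then $J_U^{d,e}=0$. Hence **every $d$-small module is $(d,1)$-bounded**.

Standard modules are bounded, and their graded subquotients are standard. A $(0,e)$-bounded module is $(0,e)$-standard with the trivial grading.

Suppose $\pi\in\Pi(U)$ has at most $d+1$ blocks. Give a map $g:S\to U$ the degree $g^{-1}\pi$. The ideal $I_\pi^e$ is spanned by homogeneous tensors, and (3.2) shows that $Q_U/I_\pi^e$ is $(d,e)$-standard.

**Lemma 3.2.** *Let $F$ be $(d,e)$-bounded and presented in degree $\le g$. Then $F\cong R_1/R_2$, where $R_2\subset R_1\subset T$, the module $T$ is $(d,e)$-standard, and both $R_i$ are generated in degree $\le g$. If $F$ is finitely generated, $T$ can be taken to be a finite sum of modules $Q_U/I_\pi^e$.*

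*Proof.* Choose a surjection $\bigoplus_\alpha Q_{U_\alpha}\to F$ with all $U_\alpha$ of degree $\le g$, using a finite sum if possible. By Schanuel's lemma its kernel is generated in degree $\le g$. The surjection factors through
$$R_1=\bigoplus_\alpha Q_{U_\alpha}/J^{d,e}_{U_\alpha}\ \subset\ T=\bigoplus_{\alpha,\pi}Q_{U_\alpha}/I_\pi^e .$$
Let $R_2$ be the image of the kernel in $R_1$. ∎

**Proposition 3.3.** *Let $T$ be $(d,e)$-standard.*

1. *$K_{\boldsymbol\ell}(\operatorname{cr}T)$ is exact if $N_d(\boldsymbol\ell)\ge e$.*
2. *$\operatorname{reg}T\le d+e-1$.*

*Proof.* (1) Fix a finite set $x$ and put $S=x_+\vee[\ell_1]_+\vee\dots\vee[\ell_t]_+$. By Lemma 3.1, $K_{\boldsymbol\ell}(\operatorname{cr}T)(x)$ is quasi-isomorphic to a direct summand of the bar complex of
$$\mathcal X(\rho)=T(S/\rho),\qquad \rho=(\rho_i)\in\prod_i\Pi([\ell_i]_+).$$
The summand is the cross effect in the variable $x$. We show that $B(\mathcal X)$ is exact.

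The grading gives $\mathcal X=\bigoplus_\pi\mathcal X_\pi$, over $\pi\in\Pi(S)$ with at most $d+1$ blocks. Let $\pi_i$ be the restriction of $\pi$ to $[\ell_i]_+$. Then $\mathcal X_\pi(\rho)=T(S/\rho)_\pi$ if all $\rho_i\ge\pi_i$, and $\mathcal X_\pi(\rho)=0$ otherwise.

Number the variables so that $\ell_1,\dots,\ell_e>d$. For $i\le e$, the partition $\pi_i$ is not discrete. Choose a representative of each of its blocks, with $*$ among them. Let $\eta_i$ be the self-map of $S/\rho$ that sends each point of the $i$-th wedge summand to its representative and fixes the other summands.

The $\eta_i$ are commuting idempotents. They preserve each block of $\pi$ and commute with the quotient maps as $\rho$ varies. Hence they act on $\mathcal X_\pi$. The image of $\eta_i^*$ is obtained from $\mathcal X_\pi$ by setting $\rho_i=\pi_i$ on its support, so it is conical in the $i$-th variable.

The $\eta_i$ move disjoint sets of points. By (2.1), the element $\prod_{i\le e}(1-\eta_i)$ of $Q_{S/\rho}(S/\rho)$ therefore lies in $I_\pi^e$, so it acts as zero. Thus $\mathcal X_\pi$ is a direct sum of simultaneous eigenspaces, each a direct summand of some $\operatorname{im}\eta_i^*$. Now apply (B2).

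(2) Put $S=[n]_+$. By Lemma 3.1, $H_*(\operatorname{cr}T)_n$ is the homology of the bar complex of $\rho\mapsto T(S/\rho)$ on $\Pi(S)$. Consider the summand indexed by a partition with blocks $S_0\ni *,S_1,\dots,S_j$, where $j\le d$. It is supported on the upper interval $\prod_a\Pi(S_a)$.

Choose base points in $S_1,\dots,S_j$. The summand is then $(\rho_a)\mapsto G(S_0/\rho_0,\dots,S_j/\rho_j)$, where
$$G(Y_0,\dots,Y_j)=T(Y_0\sqcup\dots\sqcup Y_j)_{\{Y_0,\dots,Y_j\}}.$$
The disjoint union is pointed at the base point of $Y_0$, and $G$ is a $\Gamma$-module in each variable.

The cross effect of $G$ in all variables is the image of a product of idempotents, one for each point of $\bigsqcup Y_a^\circ$. As a tensor, this product has a factor $[y]-[*_a]$ for each $y\in Y_a^\circ$, where $*_a$ is the base point of $Y_a$. Hence the cross effect vanishes when $\sum_a|Y_a^\circ|\ge e$.

By Lemma 3.1, the summand's homology is computed by this cross effect on $\prod_a\Pi(S_a^\circ)$. An element of corank $i$ in this poset has $n-j-i$ blocks in total. By (B3), the $i$-th homology vanishes when $n-j-i\ge e$. ∎

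## 4. Dévissage and proof of Theorem A

For a submodule $R$ of a standard module, let $\overline R$ be the smallest graded submodule containing $R$. It is generated by the homogeneous components of any set of generators of $R$. The key point is that $\overline R/R$ is bounded with a smaller $d$.

**Proposition 4.1.** *Let $T$ be $(d,e)$-standard with $d\ge1$, and let $R\subset T$ be generated in degree $\le g$, where $g\ge1$. Then $\overline R/R$ is $(d-1,e')$-bounded and presented in degree $\le g'$, where*
$$e'=(2e-1)\binom{g+1}2,\qquad g'=\max(g,d+e).$$

*Proof.* By Proposition 3.3(2), $\overline R$ is presented in degree $\le d+e$. This gives the presentation bound.

Let $m=\sum_\pi m_\pi\in R(U)$ with $|U|\le g+1$. It remains to show that $J=J_U^{d-1,e'}$ kills the class of each $m_\pi$ in $\overline R/R$. If $\pi$ has at most $d$ blocks, this holds because $J\subset I_\pi^e$.

Suppose $\pi$ has $d+1$ blocks. Let $\mathcal E$ be the set of pairs $\{u,v\}$ lying in different blocks of $\pi$, and let $I_{uv}$ be generated by $[u]-[v]$.

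Any other partition $\theta$ with at most $d+1$ blocks fails to refine $\pi$, so it identifies some pair in $\mathcal E$. Thus $\prod_{\mathcal E}I_{uv}^e\subset I_\theta^e$ kills $m_\theta$. Modulo $R$ we have $m_\pi\equiv-\sum_{\theta\ne\pi}m_\theta$. So the class of $m_\pi$ is killed by
$$I_\pi^e+\prod_{\mathcal E}I_{uv}^e\ \supset\ \prod_{\mathcal E}(I_\pi+I_{uv})^{2e-1}\ \supset\ \bigcap_{\mathcal E}(I_\pi+I_{uv})^{e'}.$$
The first inclusion is (2.2). The second is Lemma 2.1, since the middle product has at most $e'$ factors. Each $I_\pi+I_{uv}$ is the ideal of a partition with $d$ blocks, so the last intersection contains $J$. ∎

Given $d$ and $r$ as in Theorem A, define
$$e_d=1,\quad g_d=r,\qquad e_{j-1}=(2e_j-1)\binom{g_j+1}2,\quad g_{j-1}=\max(g_j,j+e_j).$$
Note that $e_0\ge e_1\ge\dots\ge e_d$.

**Theorem 4.2.** *Let $F$ be a $d$-small $\Gamma$-module presented in degree $\le r$. Then $F$ is obtained from $(j,e_j)$-standard modules, $0\le j\le d$, by finitely many applications of the two-out-of-three rule for short exact sequences. Moreover $\operatorname{reg}F\le d+e_0-1$. If $k$ is a field and $F$ is finitely generated, all the modules involved can be taken finitely generated.*

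*Proof.* We treat every $(j,e_j)$-bounded module $F$ presented in degree $\le g_j$, by induction on $j$, with regularity bound $j+e_0-1$. For $j=0$, the module $F$ is standard and Proposition 3.3(2) applies.

For $j\ge1$, Lemma 3.2 gives exact sequences
$$0\to R_2\to R_1\to F\to0,\qquad 0\to R_i\to\overline{R_i}\to\overline{R_i}/R_i\to0\quad(i=1,2).$$
The $\overline{R_i}$ are $(j,e_j)$-standard. By Proposition 4.1, the induction hypothesis applies to the $\overline{R_i}/R_i$. The regularity bound follows from (3.1) and Proposition 3.3(2). The last assertion follows from Lemma 3.2 and noetherianity. ∎

*Proof of Theorem A.* For $j<d$ put $b_j=r^{2^{d-j-1}}$. We claim that $g_j\le b_j$ and $e_j\le b_j(b_j-1)$.

For $j=d-1$, we have $g_{d-1}=r$ and $e_{d-1}=\binom{r+1}2\le r(r-1)$. If the claim holds for $j$, then since $j\le b_j$,
$$g_{j-1}\le b_j^2=b_{j-1},\qquad e_{j-1}\le b_j(b_j-1)\,b_j(b_j+1)=b_{j-1}(b_{j-1}-1).$$
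This proves the claim. Hence $e_j\le s_j-r$ for $j<d$, and $e_d=s_d$.

Exactness of $K_{\boldsymbol\ell}$ satisfies the two-out-of-three rule. So (1) follows from Theorem 4.2 and Proposition 3.3(1). Part (2) follows from $d+e_0-1\le r^{2^d}$. ∎

The next corollary gives the bounds requested in [T, §12.1], in terms of presentation degrees.

**Corollary 4.3.** *Let $f:M\to N$ be a map between modules satisfying the hypotheses of Theorem A. Then $\operatorname{coker}f$ is presented in degree $\le r$, and $\ker f$ is presented in degree $\le r^{2^d}+3$. So Theorem A applies to both. In particular, over any $k$, the modules presented in finite degrees form an abelian category.*

*Proof.* The statement about the cokernel is clear. Thus $M$, $N$ and $\operatorname{coker}f$ have regularity $\le r^{2^d}$. Two applications of (3.1) give $\operatorname{reg}\ker f\le r^{2^d}+2$. ∎

**Example 4.4.** Let $k$ be a field and $r>d\ge1$. Let $M$ be the quotient of $P_d$ by the span of the surjections having a fibre of size $>r-d$. It is presented in degree $\le r$, and its last nonzero degree is $n=d(r-d)$.

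Take $t=n$ and all $\ell_i\ge1$. Then $K_{\boldsymbol\ell}(M)(\emptyset)$ has exactly one nonzero term, the one in which every partition has a single block. So Tosteson's $s$ must exceed $d(r-d)$.

## 5. Characters

In this section $k=\mathbb Q$.

**Proposition 5.1.** *If $T$ is a finitely generated $(d,e)$-standard module, then $\operatorname{ch}(\operatorname{cr}T)=\sum_{|A|\le d}f_AE_A$ with $f_A\in\Lambda$ of degree $<e$.*

*Proof.* Fix $j\le d$ and a permutation $\tau$ of $[j]$, acting on $[j]_+$. Consider triples $(S,f,\phi)$, where $f:S\to[j]_+$ is a pointed surjection and $\phi:S\to S$ is a pointed map with $f\phi=\tau f$. Then $\phi^*$ preserves $T(S)_{\ker f}$. Let $\chi(S,f,\phi)$ be its trace there.

*Step 1: the trace depends only on cycles.* Factor $\phi$ as $S\to\phi(S)\hookrightarrow S$ and use $\operatorname{tr}(ab)=\operatorname{tr}(ba)$. This shows that $\chi$ is unchanged when the triple is restricted to $\phi(S)$, on which $f$ is still surjective. By iterating, we may restrict to the periodic points of $\phi$.

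Let $O$ be an orbit of $\tau$ on $[j]_+$ and $c$ a positive multiple of $|O|$. Let $m_{O,c}$ count the $c$-cycles of $\phi$ in $S^\circ$ lying over $O$. These numbers determine the periodic part of the triple up to isomorphism. So $\chi=\chi_\tau(m)$ is a function on the set $\Omega$ of finitely supported vectors of nonnegative integers such that $\sum_cm_{O,c}>0$ for every $O\ne\{*\}$.

*Step 2: $\chi_\tau$ is a polynomial of weighted degree $<e$, where $m_{O,c}$ has weight $c$.* Realize $m\in\Omega$ by a triple $(S,f,\phi)$. Adjoin disjoint cycles $C_1,\dots,C_h$ of types $(O_i,c_i)$ to obtain $(S',f',\phi')$, and put $C=\bigcup C_i$.

For $u\in C$, choose $b(u)\in S$ with $f(b(u))=f'(\phi'u)$. For $D\subset C$, let $\phi_D$ equal $b$ on $D$ and $\phi'$ elsewhere. The tensor $\sum_D(-1)^{|D|}\phi_D\in Q_{S'}(S')$ has a factor $[\phi'u]-[b(u)]$ for each $u\in C$. It therefore lies in $I_{\ker f'}^{|C|}$, and kills $T(S')_{\ker f'}$ if $\sum c_i\ge e$.

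The cycles of $\phi_D$ are those of $\phi$ together with the $C_i$ disjoint from $D$. Also $\sum_{\emptyset\ne D_i\subset C_i}(-1)^{|D_i|}=-1$. Taking traces gives
$$\Delta_{O_1,c_1}\cdots\Delta_{O_h,c_h}\chi_\tau=0\quad\text{on $\Omega$ whenever }\sum c_i\ge e,$$
where $\Delta_{O,c}$ is the forward difference in $m_{O,c}$.

By Newton's formula, $\chi_\tau$ is a polynomial of weighted degree $<e$ on each cone $\{m\ge m^0\}$ with $m^0\in\Omega$. Any two such cones contain a third, so all these polynomials agree.

*Step 3: summation.* Let $\sigma$ be a permutation of $[n]$. Only $\sigma$-stable partitions contribute to its trace on $T([n]_+)$. A stable partition with $j+1$ blocks is $\ker f$ for exactly $j!$ pointed surjections $f$ onto $[j]_+$. Each such $f$ satisfies $f\sigma=\tau f$ for a unique $\tau$.

A $c$-cycle has $|O|$ equivariant maps to $O$ if $|O|$ divides $c$, and none otherwise. Put $z_{O,c}=|O|\,p_c/c$. Then
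$$\sum_n\operatorname{ch}T([n]_+)=\sum_{j\le d}\frac1{j!}\sum_{\tau}\sum_{m\in\Omega}\chi_\tau(m)\prod_{O,c}\frac{z_{O,c}^{m_{O,c}}}{m_{O,c}!}.$$

By Step 2, $\chi_\tau$ is a linear combination of products $\prod\binom{m_{O,c}}{\nu_{O,c}}$ with $\sum c\,\nu_{O,c}<e$. For such a product, the inner sum factors over the orbits $O$. Since $\sum_cz_{O,c}=y_{|O|}$, the factor for $O$ is
$$\exp(y_{|O|})\prod_c\frac{z_{O,c}^{\nu_{O,c}}}{\nu_{O,c}!}.$$
The one exception is when $O\ne\{*\}$ and all $\nu_{O,c}=0$; then the factor is $\exp(y_{|O|})-1$.

The orbit $\{*\}$ always contributes a factor $\exp(y_1)$, and the sizes of the other orbits sum to $j$. The left side equals $\exp(y_1)\operatorname{ch}(\operatorname{cr}T)$, because $\exp(y_1)=\sum_nh_n$. Dividing by $\exp(y_1)$ finishes the proof. ∎

*Proof of Theorem B.* Characters are additive in short exact sequences. So the formula follows from Theorem 4.2, Proposition 5.1, and the inequality $e_j\le s_{|A|}$ for $j\ge|A|$.

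For the converse, let $V$ be a representation of the symmetric group $\mathfrak S_j$. The finitely generated module $V\otimes_{\mathfrak S_j}\mathbb Q[\operatorname{Map}(-,[j])]$ has as its character the plethysm $\operatorname{ch}(V)[\exp y_1]$. So the span contains every $p_A[\exp y_1]=E_A$. Modules concentrated in one degree give all of $\Lambda$.

Finally, the induction product $(M\otimes N)(L)=\bigoplus_{L=L'\sqcup L''}M(L')\otimes N(L'')$ multiplies characters. It preserves finite generation, since it is exact and $P_a\otimes P_b=P_{a+b}$. So the span is closed under products. ∎

## 6. VI-modules

Let $k$ be noetherian and put $\mathbb F=\mathbb F_q$. An element of a VI-module is *torsion* if some injection kills it. It is then killed by every injection into a sufficiently large space. Torsion modules are closed under subquotients, extensions and shifts. A finitely generated torsion module vanishes in large dimension.

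### 6.1. Level

Let $m\in M(U)$. A tuple $\lambda\in(U^*)^n$ defines an injection $(1,\lambda):U\to U\oplus\mathbb F^n$. Put
$$([\lambda_1]\otimes\dots\otimes[\lambda_n])\cdot m=(1,\lambda)m\in M(U\oplus\mathbb F^n),$$
and extend linearly to $\mathcal A(U^*)$. The annihilator of $m$ is an ideal in the sense of §2.2, since appending or permuting coordinates is an injection.

For $W\subset U$, let $I_W$ be the ideal of the equivalence relation $\lambda|_W=\mu|_W$ on $U^*$. Then $I_U=0$ and $I_W+I_{W'}=I_{W\cap W'}$.

For an injection $\phi:U\to U'$, restriction $\phi^*:\mathcal A(U'^*)\to\mathcal A(U^*)$ is surjective, and
$$a\cdot\phi m=(\phi\oplus1)\big((\phi^*a)\cdot m\big),\qquad \phi^*(I_{\phi W})=I_W.\tag{6.1}$$
In particular $I_{\phi U}$ kills $\phi m$.

We say that $M$ has *level $\le d$* if each element of each $M(U)$ is killed by a finite product of ideals $I_W$ with $\dim W\le d$. Level $\le-1$ means $M=0$. The condition passes to subquotients.

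In a module generated in degree $\le d$, every element of $M(U)$ is a sum of elements coming from subspaces of dimension $\le d$. Hence in any $d$-small module,
$$\prod_{W\subset U,\ \dim W\le d}I_W\quad\text{kills }M(U).\tag{6.2}$$

A VI-module $T$ is *$(d,e)$-standard* if $T(U)=\bigoplus_WT(U)_W$, over the $d$-dimensional subspaces $W\subset U$, and:

- each injection $\phi:U\to U'$ maps $T(U)_W$ into $T(U')_{\phi W}$;
- $I_W^e$ kills $T(U)_W$.

**Proposition 6.1.** *Let $M$ be finitely generated, torsion-free and of level $\le d$, where $d\ge0$. There is a map $\eta:M\to T$, with $T$ finitely generated and $(d,e)$-standard for some $e$, whose kernel and cokernel have level $\le d-1$. If $M$ is $d$-small, one can take $e=1$.*

*Proof.* For $W\subset U$ of dimension $d$, put
$$T'(U)_W=M(U)\Big/\sum_{V\subset U,\ V\not\supset W}\operatorname{im}M(V),\qquad T'(U)=\bigoplus_WT'(U)_W.$$
An injection $\phi:U\to U'$ induces maps $T'(U)_W\to T'(U')_{\phi W}$, so $T'$ is a VI-module. The quotient maps define $\eta':M\to T'$. This map is natural, because $\phi m$ has zero class at every $W\not\subset\phi U$.

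The torsion submodule of $T'$ is graded, since $W\mapsto\phi W$ is injective. Let $T$ be the quotient of $T'$ by its torsion, and write the induced map as $\eta(m)=\sum_W[m]_W$. Every element of $T(U)_W$ has the form $[m]_W$. The components of the images of generators of $M$ generate $T$, so $T$ is finitely generated.

*The module $T$ is standard.* Suppose $m\in M(U)$ is killed by $I_W^eI_{W_1}\cdots I_{W_n}$, where $W_i\ne W$ and $\dim W_i\le d$. Then $W\not\subset W_i$, so we can choose $\lambda_i\in U^*$ vanishing on $W_i$ but not on $W$.

Put $b=\bigotimes_i([0]-[\lambda_i])$. Let $a=\bigotimes_{j\le e}([\mu_j]-[\nu_j])$, with $\mu_j|_W=\nu_j|_W$, be any of the generators of $I_W^e$. Then $(a\otimes b)\cdot\eta(m)=0$.

Take the component of this equation at the graph $\widetilde W$ of $(\mu,0)|_W$, inside $U\oplus\mathbb F^e\oplus\mathbb F^n$. A term $(1,\xi)[m]_{W'}$ lies in that component exactly when $W'=W$ and $\xi|_W=(\mu,0)|_W$. So all terms of $a$ contribute, and of $b$ only the term $[0]^{\otimes n}$ does. We obtain
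$$(a\otimes[0]^{\otimes n})\cdot[m]_W=0.$$
The left side is the image of $a\cdot[m]_W$ under an injection. Since $T$ is torsion-free, $a\cdot[m]_W=0$. Hence $I_W^e$ kills $[m]_W$.

By (6.1), an exponent that works for finitely many homogeneous generators works for all of $T$. If $M$ is $d$-small, (6.2) allows $e=1$.

*The cokernel.* In the cokernel, $[m]_W\equiv-\sum_{W'\ne W}[m]_{W'}$. So this class is killed by $I_W^e+\prod_{W'\ne W}I_{W'}^e$. By (2.2), that ideal contains $\prod_{W'\ne W}I_{W\cap W'}^{2e-1}$, and each $W\cap W'$ has dimension $<d$.

*The kernel.* Let $m\in M(U)$ with $\eta(m)=0$. Choose $U'\supset U$ such that the image $m'\in M(U')$ satisfies $\eta'(m')=0$. Let $\mathfrak b$ be the annihilator of $m'$.

Let $W\subset U'$ have dimension $d$. Then $m'$ is a sum of elements coming from subspaces $V\not\supset W$, so $\prod_{V\not\supset W}I_V\subset\mathfrak b$. By (2.2),
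$$\prod_{V\not\supset W}I_{W\cap V}\subset I_W+\mathfrak b.$$

Start with a product of ideals $I_W$, with $\dim W\le d$, that lies in $\mathfrak b$. Replace each factor having $\dim W=d$ by the product just displayed. The result is a product $\prod I_{Z_i}\subset\mathfrak b$ with all $\dim Z_i<d$.

Since $I_U\subset\mathfrak b$, we may further replace each $I_{Z_i}$ by $I_{Z_i}+I_U=I_{Z_i\cap U}$. By (6.1) and torsion-freeness of $M$, the product $\prod I_{Z_i\cap U}$, formed in $\mathcal A(U^*)$, kills $m$. ∎

### 6.2. Exactness

**Proposition 6.2.** *If $T$ is a $(d,e)$-standard VI-module and $N_d(\boldsymbol\ell)\ge e$, then $K_{\boldsymbol\ell}(T)$ has torsion homology.*

*Proof.* Put $L_i=\mathbb F^{\ell_i}$ and $L=\bigoplus L_i$, numbered so that $\ell_1,\dots,\ell_e>d$. Let $Y=\bigoplus Y_i$ range over tuples of subspaces $Y_i\subset L_i$. The homology at $V$ and at $V\oplus L$ is computed by the bar complexes of
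$$\mathcal X(Y)=T(V\oplus Y),\qquad \mathcal X'(Y)=T(V\oplus L\oplus Y).$$

We show that $(v,y)\mapsto(v,0,y)$ induces zero on homology. The map $(v,l,y)\mapsto(v,l+y,y)$ gives an automorphism of $\mathcal X'$. So it suffices to treat $\delta(v,y)=(v,y,y)$.

The grading gives $\mathcal X=\bigoplus_W\mathcal X_W$, over $d$-dimensional $W\subset V\oplus L$. Fix $W$ and let $Z_i$ be its projection to $L_i$. Then $\mathcal X_W$ is supported where all $Y_i\supset Z_i$, and $Z_i\ne L_i$ for $i\le e$.

Choose projections $\pi_i:L_i\to Z_i$. For $D\subset[e]$, let $\pi_D$ act by $\pi_i$ on the summands $i\in D$ and by the identity on the others. The injections
$$\delta_D(v,y)=(v,y,\pi_Dy)\in V\oplus L\oplus Y$$
define maps $\mathcal X_W\to\mathcal X'$, and $\delta_\emptyset=\delta$.

Suppose $i\in D$. Then $\delta_D$ factors through the functor that equals
$$T(V\oplus L\oplus Y_1\oplus\dots\oplus Z_i\oplus\dots\oplus Y_t)$$
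when all $Y_h\supset Z_h$, and is zero otherwise. This functor is conical in $Y_i$. So $\delta_D$ is zero on homology for every $D\ne\emptyset$.

It remains to show that $\sum_D(-1)^{|D|}\delta_D=0$ on $\mathcal X_W$. Fix $Y$ in the support and put $U=V\oplus Y$. Choose bases of the $Y_i$, so that a linear map $U\to Y_i$ becomes a tensor in $\mathcal A(U^*)$. Applied to $x\in T(U)_W$, the alternating sum is the image of $a\cdot x\in T(U\oplus Y)$, where
$$a=\bigotimes_{i\le e}\big([\mathrm{pr}_i]-[\pi_i\mathrm{pr}_i]\big)\otimes\bigotimes_{i>e}[\mathrm{pr}_i].$$
The maps $\mathrm{pr}_i$ and $\pi_i\mathrm{pr}_i$ agree on $W$. By (2.1), $a\in I_W^e$, so $a\cdot x=0$. ∎

*Proof of Theorem C.* We first prove the following by induction on $d\ge-1$: if $M$ is finitely generated of level $\le d$, then $K_{\boldsymbol\ell}(M)$ has torsion homology once $N_d(\boldsymbol\ell)$ is large enough.

The case $d=-1$ is trivial. Dividing $M$ by its torsion does not affect the claim, so we may apply Proposition 6.1. The kernel and cokernel of $\eta$ are finitely generated by noetherianity. They are covered by induction, since $N_{d-1}\ge N_d$. The module $T$ is covered by Proposition 6.2. The long exact sequences give the claim for $M$.

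If $M$ is $d$-small, then $e=1$ in the first step. So $T$ requires only $N_d(\boldsymbol\ell)\ge1$, while the kernel and cokernel require only that $N_{d-1}(\boldsymbol\ell)$ be large. These are the conditions of the theorem.

Shifts of finitely generated VI-modules are finitely generated (see the decomposition of shifted projectives in [T, §3.6]). Hence the homology is finitely generated and torsion, so it vanishes in large dimension.

Over a field, take $\boldsymbol\ell=(d,\dots,d,d+1)$ and compute Euler characteristics as in [T, §3.4]. Each $K_\ell$ contributes the Whitney polynomial $\prod_{j<\ell}(1-q^jz)$. Therefore
$$(1-q^dz)\prod_{j<d}(1-q^jz)^{t}\cdot\sum_n\dim M(\mathbb F^n)z^n$$
is a polynomial for large $t$. Partial fractions give the dimension formula. ∎

## 7. Krull dimension

Let $k$ be a field. We use the Gabriel–Rentschler definition of Krull dimension. The zero object has dimension $-1$. An object has dimension $\le j$ if, in every descending chain of subobjects, all but finitely many successive quotients have dimension $\le j-1$.

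For a finitely generated $\Gamma$-module $F$, define its growth rate by
$$\gamma(F)=\limsup_n\big(\dim F([n]_+)\big)^{1/n}.$$
The growth rate of an extension is the maximum of those of its two ends. If $\pi$ has $h$ blocks, then
$$\dim(Q_U/I_\pi^e)([n]_+)=\sum_{i<e}\binom ni(|U|-h)^ih^{n-i}.$$
So by Lemma 3.2, a finitely generated $(j,e)$-bounded module has $\gamma\le j+1$.

**Lemma 7.1.** *Let $F$ be a finitely generated $\Gamma$-module with $\gamma(F)\le b$, where $b\ge1$. In any descending chain of submodules of $F$, all but finitely many successive quotients have $\gamma<b$.*

*Proof.* The module $F$ is $(j,e)$-bounded for some $j$ and $e$, and we induct on $j$. Write $F=R_1/R_2$ with $R_2\subset R_1\subset T$ as in Lemma 3.2, where $T$ is finitely generated.

Every submodule $R\subset T$ is finitely generated. If $j\ge1$, Proposition 4.1 shows that $\overline R/R$ is $(j-1,e')$-bounded for some $e'$. If $j=0$, then $\overline R=R$. In both cases $\gamma(\overline R/R)\le j$.

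*Case $b>j$.* Every graded subquotient of $T$ is generated in degree $<j+e$, by Proposition 3.3(2). The module $T$ is finite-dimensional in those degrees. So graded submodules of $T$ satisfy the descending chain condition.

Lift the given chain to a chain $R^1\supset R^2\supset\cdots$ in $R_1$. For large $i$ we have $\overline{R^i}=\overline{R^{i+1}}$. Then $R^i/R^{i+1}\subset\overline{R^{i+1}}/R^{i+1}$ has growth rate $\le j<b$.

*Case $b\le j$.* Put $G=\overline{R_1}/\overline{R_2}$. The natural map $F\to G$ has kernel contained in $\overline{R_2}/R_2$. Its cokernel is a quotient of $\overline{R_1}/R_1$. Hence $\gamma(G)\le j$.

Suppose $0\ne x\in G(U)_\pi$, where $\pi$ has $j+1$ blocks. Choose one point in each block. There are $(j+1)^n$ retractions $U\vee[n]_+\to U$ sending $[n]$ into the chosen points. They pull $x$ back to nonzero elements in distinct homogeneous components. This gives $\gamma(G)\ge j+1$, a contradiction.

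So $G$ is $(j-1,e)$-standard. The induction hypothesis now applies to both the kernel and the image of $F\to G$. Intersecting a chain with the kernel and projecting it to the image gives the result for $F$. ∎

*Proof of Theorem D.* Restrict functors on vector spaces along $S\mapsto\operatorname{Map}_*(S,\mathbb F_q)$. This is an exact functor to $\Gamma$-modules, and the value of the restriction of $G$ at $[n]_+$ is $G(\mathbb F_q^n)$. It sends $\mathbf P_d$ to $Q_U$ with $U=(\mathbb F_q^d)^*$. So Lemma 7.1 applies to every subquotient $G$ of $\mathbf P_d$.

As a VI-module, $\mathbf P_d$ is finitely generated in degree $\le d$, since a linear map factors through its image. A nonzero functor is nonzero on all sufficiently large spaces, because injections split. By Theorem C, every nonzero subquotient $G$ of $\mathbf P_d$ therefore has
$$\gamma(G)\in\{1,q,\dots,q^d\}.$$

Suppose $\gamma(G)\le q^j$. By Lemma 7.1, almost all successive quotients in a descending chain of subfunctors of $G$ have growth rate $<q^j$. They thus have growth rate $\le q^{j-1}$, and they vanish if $j=0$. By induction on $j$, the functor $G$ has Krull dimension $\le j$. In particular $\mathbf P_d$ has Krull dimension $\le d$.

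The lower bound is standard; we include the argument. The functor $\mathbf P_0=k$ has dimension $0$. Let $J\subset\mathbf P_1$ be the augmentation ideal. In equal characteristic, $k[V]$ is a truncated polynomial algebra whose number of variables grows with $V$. So every functor $J^i/J^{i+1}$ is nonzero.

Hence $\mathbf P_d=\mathbf P_1\otimes\mathbf P_{d-1}$, with the pointwise tensor product, has an infinite descending chain with quotients $(J^i/J^{i+1})\otimes\mathbf P_{d-1}$. Tensoring with a nonzero functor preserves strict inclusions. By induction each of these quotients has dimension $\ge d-1$, so $\mathbf P_d$ has dimension $\ge d$. ∎
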